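# A Zero–One Law for Persistence Diagrams of Scanty Time Series: A Training-Free Approach to Dynamic State Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

Deciding whether a nonlinear system is periodic or chaotic is difficult when most samples of its signal are lost. Recent work addresses this problem by training machine learning classifiers on 0-D sublevel set persistence diagrams. Those classifiers need labeled examples of each system, miss narrow periodic windows, and carry no guarantee. This study shows that the same diagram decides the question without training. We count the features that lie within a distance of order $\varepsilon$ of a given feature, out of $n$ in total. For a periodic signal, we prove that the count is at least of order $n\varepsilon$ for most features. For a chaotic signal, meaning one of positive entropy, we prove that it is at most of order $1+n\varepsilon^{1+\alpha}$, with $\alpha>0$. This gap yields a single score that tends to 0 in the periodic regime and to 1 in the chaotic regime. The result holds for every real-analytic flow and observable, for almost every sampling step and orbit, and simultaneously for all deletion patterns that retain a fixed positive fraction of the samples. It needs no time stamps, hyperbolicity, mixing, or generic choice of observable. With small independent measurement noise, the probability of a wrong label decays exponentially in the record length. We verify that the result applies to a single measured coordinate of the Duffing, Rössler, and Lorenz systems, including their periodic windows. The guarantees concern long records, and we report no numerical experiments.

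## I. Introduction

A nonlinear system can pass between periodic and chaotic motion under a very small change of a parameter. An experimentalist usually has to recognize this change from one scalar signal, and often from a record in which many samples are missing.

The classical indicator is the maximal Lyapunov exponent (MLE). It is estimated from data [1] after a delay reconstruction [2], which presumes regular sampling. The 0–1 test avoids reconstruction, and Gottwald and Melbourne [3] proved its validity for regular and for sufficiently chaotic dynamics, but their proof concerns complete series. For irregular sampling, the Lomb–Scargle periodogram [4] and forbidden ordinal patterns [5] have been studied numerically.

Topological data analysis (TDA) offers another route. Antosh, Das, and Thyagu [6] deleted 70% of the samples at random and computed the sublevel set persistence diagram (PD) of the remainder. They observed that the features overlap for periodic signals and scatter for chaotic ones. Classifiers trained separately on the Duffing, Rössler, and Lorenz systems reached mean accuracies of about 91% to 99%. However, the classifiers missed periodic windows inside the chaotic range, and noise was left for future study. A subsequent neural network with topological inputs [7] is also supervised.

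The rigorous results nearest to this problem answer different questions. Reise, Michel, and Chazal [8] describe the PDs of reparametrized periodic signals, and Thomas [9] proves limit theorems for PDs of stationary sequences. Krishnamoorthy and Thompson [10] prove stability and sign properties of a persistence exponent built from state-space trajectories. Choi [11] proves an embedding theorem under erasures, for a known erasure pattern and a generic observable. To our knowledge, no earlier result guarantees a correct periodic or chaotic label when samples are deleted at unknown positions.

In this work, we prove such a guarantee, using only the PD employed in Ref. [6]. We show that most features of a periodic record lie along finitely many curves, whereas those of a chaotic record spread out with a scaling exponent strictly greater than one. Counting neighbors goes back to Grassberger and Procaccia [12], and the fact that short sample trains of a periodic signal trace closed curves is used in Ref. [13].

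The main difficulty is the chaotic case. Projection theorems for dimension require a generic observable [14], and the results equating recurrence rates of observations with dimensions require rapid mixing [15]. We need neither assumption, because we average over the sampling step instead. We also show that no pattern of deletions can hide the difference between the two regimes.

The paper is organized as follows. In Sec. II, we define scanty records and their PDs. In Sec. III, we introduce the dynamical model, the score, and the main theorem. In Sec. IV, we prove the theorem and apply it to the three benchmark systems. In Sec. V, we compare it with earlier methods and discuss its limits.

## II. Topological Data Analysis

### A. Scanty records and 0-D sublevel set persistence

Let $x(t)$ be a signal, $h>0$ the sampling step, and $x_i=x(ih)$. A *record* of length $N$, with retention $p$, noise level $\varepsilon$, and outlier fraction $\eta$, consists of:

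1. a set $R\subset\{0,\dots,N-1\}$ of retained indices, with $|R|\ge pN$;
2. values $y_i$, $i\in R$, such that $|y_i-x_i|\le\varepsilon$ for all but at most $\eta N$ indices. The exceptional indices are called *outliers*.

The observer receives the values in their order, without their indices. Deletions and errors are otherwise arbitrary. They may come in bursts and may depend on the signal. The experiments on flows in Ref. [6] correspond to $p=0.3$, random $R$, and no noise.

To form the PD [16], we join consecutive retained samples and insert them in increasing order of value, breaking ties by index. When a sample $v$ joins two components, the younger component dies (the elder rule). If that component was born at the sample $u$, we record the *feature* $(y_u,y_v)$. We discard features with $y_u=y_v$, and also the component that never dies. The number of remaining features, counted with multiplicity, is denoted by $n$.

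We call $u$ and $v$ the *endpoints* of the feature and $|u-v|$ its *span*. Two facts follow from the construction. First, each sample is an endpoint of at most one feature. Second,

$$
y_i\ge y_u\quad\text{for every retained } i \text{ between } u \text{ and } v, \tag{1}
$$

because these samples belong to the dying component, whose minimum is $y_u$.

### B. Number and span of the features

Deletion can change the pairing of minima and maxima completely, so we do not compare the PD with that of the full series. We control only the number of features and their spans.

For an integer $G\ge1$, cut the indices into blocks $[jG,(j+1)G)$. In each block, take the length of the longest monotone (non-decreasing or non-increasing) subsequence of retained values. Let $\ell_G$ be the sum of these lengths.

**Lemma 1.** *At most $2\ell_G$ features have span greater than $G$. Moreover, $|R|\le \ell_G+(2n+1)G$.*

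*Proof.* Consider the features with $v>u+G$ whose births lie in one block. If $u<u'$ are two such births, then $u<u'<v$, so $y_{u'}\ge y_u$ by Eq. (1). These births therefore form a non-decreasing subsequence. Similarly, the births with $v<u-G$ form a non-increasing subsequence. Summing over blocks proves the first claim.

The record has $n+1$ local minima, counting a plateau once and allowing minima at the two ends. It thus splits into at most $2n+2$ monotone runs. Cut the runs at the block boundaries. The first pieces of all the blocks contain at most $\ell_G$ samples in total. There are at most $2n+1$ other pieces, each with at most $G$ samples. ∎

## III. Training-Free Classifier

### A. Dynamical model

Let $\phi_t$ be the flow of a real-analytic vector field on a real-analytic manifold, and let $K$ be a compact invariant set. A periodically forced system is included by adding the forcing phase as a variable. The measured signal is $x(t)=g(\phi_t z)$, where $z\in K$ and $g$ is any real-analytic observable.

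Let $\mu$ be an ergodic invariant probability measure on $K$. The map $\phi_h$ is ergodic for all but countably many $h$ [17]. We choose the unit of time so that $\phi_1$ is ergodic.

Write $Lg$ for the derivative of $g$ along the flow, and $\|\cdot\|$ for the maximum norm. The next lemma is the ascending chain argument of observability theory [18].

**Lemma 2.** *There are $m\ge1$ and $\Lambda\ge1$ with the following property. Put $\Psi=(g,Lg,\dots,L^{m-1}g)$ and $d(z,z')=\|\Psi(z)-\Psi(z')\|$. For $z,z'\in K$, the vector $J(t)=\Psi(\phi_tz)-\Psi(\phi_tz')$ satisfies $\|\dot J\|\le\Lambda\|J\|$. Consequently,*

$$
e^{-\Lambda|t|}\,d(z,z')\le d(\phi_tz,\phi_tz')\le e^{\Lambda|t|}\,d(z,z'). \tag{2}
$$

*Proof.* Let $f_k(z,z')=L^kg(z)-L^kg(z')$. The ring of real-analytic germs at a point is Noetherian. Hence each point of $K\times K$ has a neighborhood on which $f_{m_0}=\sum_{k<m_0}a_kf_k$, for some $m_0\ge1$ and analytic $a_k$. Differentiating along the product flow expresses every later $f_k$ through $f_0,\dots,f_{m_0-1}$ on the same neighborhood.

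Shrink the neighborhoods so that the coefficients are bounded, take a finite subcover, and let $m$ be the largest $m_0$. Then $|f_m|\le\Lambda\max_{k<m}|f_k|$ on $K\times K$ for some $\Lambda\ge1$. This is the differential inequality, and Grönwall's lemma gives Eq. (2). ∎

Thus $d(z,z')=0$ exactly when $z$ and $z'$ produce the same signal, and the flow descends to the compact metric space $\Psi(K)$. Let $H$ be the Kolmogorov–Sinai entropy of its time-one map with respect to $\Psi_*\mu$. This is the entropy of the observed signal, and it is finite because the map is Lipschitz on a compact subset of $\mathbb R^m$.

We call the signal *chaotic* if $H>0$. Section IV D relates this definition to the MLE. In the chaotic case we set

$$
\beta=\frac{H}{2\Lambda},\qquad \alpha=\frac18\min\Big\{\beta,\frac1m\Big\}>0. \tag{3}
$$

### B. Binary score and its guarantee

The classifier works as follows.

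- Compute the PD of the record.
- For each feature $b$, let $k_b$ be the number of features within distance $3\varepsilon$ of $b$, including $b$ itself.
- Compute the fraction of scattered features,

$$
S=\frac1n\,\#\Big\{b:\ k_b\le \frac{n\varepsilon}{\ln(1/\varepsilon)}\Big\}. \tag{4}
$$

- Return 1 (chaotic) if $S>1/2$, and 0 (periodic) otherwise.

The rule is the same for every system. Our main result explains why it works.

**Theorem 1.** *Consider either of the following regimes.*

*(P) The signal is nonconstant with period $T$, and $h/T$ is irrational.*

*(C) The signal is chaotic, $h$ lies outside a set of Lebesgue measure zero, and $z$ lies outside a $\mu$-null set that may depend on $h$.*

*For every $p\in(0,1]$ and $\zeta>0$, there are $\Delta>0$ and $C<\infty$ with the following property. Every record with retention $p$, $N\ge1/\Delta$, $0<\varepsilon\le\Delta$, and $\eta\le\Delta$ has $n\ge N/C$ features. All but at most $\zeta n$ of them satisfy*

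$$
k_b\ge \frac{n\varepsilon}{C}\ \ \text{in regime (P)},\qquad
k_b\le C\,(1+n\varepsilon^{1+\alpha})\ \ \text{in regime (C)}. \tag{5}
$$

The constants depend on the signal, $h$, $p$, and $\zeta$. They do not depend on which samples are deleted or corrupted.

**Corollary 1 (zero–one law).** *After decreasing $\Delta$, every such record with $N\varepsilon\ge\Delta^{-1}\ln(1/\varepsilon)$ has $S\le\zeta$ in regime (P) and $S\ge1-\zeta$ in regime (C).*

*Proof.* In regime (P), take $\Delta$ so small that $\ln(1/\varepsilon)>C$. In regime (C), take it so small that $C\varepsilon^\alpha\ln(1/\varepsilon)\le1/2$ and $1/(C\Delta)\ge2C$. Then $C$ and $Cn\varepsilon^{1+\alpha}$ are each at most half of the threshold in Eq. (4). ∎

Taking $\zeta=1/4$ gives three consequences.

1. **Exact data need no tuning.** Choose $\varepsilon=n^{-1/2}$. Since $N/C\le n\le N$, the conditions hold for large $N$. Beyond some finite length, the label is correct for *every* deletion pattern with retention $p$.

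2. **Fixed noise gives an exponentially small error.** Fix $\varepsilon\le\Delta$. Suppose the measurement errors are independent and each exceeds $\varepsilon$ in magnitude with probability at most $\Delta/2$. This includes Gaussian noise of sufficiently small variance. By Hoeffding's inequality, more than $\Delta N$ outliers occur with probability at most $e^{-N\Delta^2/2}$. Hence, for $N\ge(\Delta\varepsilon)^{-1}\ln(1/\varepsilon)$,
$$
\Pr(\text{wrong label})\le e^{-N\Delta^2/2}. \tag{6}
$$

3. **Transients need not be removed.** Suppose the measured orbit converges exponentially to an orbit covered by Theorem 1, as it does in the basin of a hyperbolic limit cycle. The transient then contributes only $O(\ln(1/\varepsilon))$ outliers, so Corollary 1 still applies.

## IV. Results

We first control the effect of deletion in both regimes. We then prove the two bounds in Eq. (5) and turn to the benchmark systems. Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on $N$, $\varepsilon$, or the record. Lebesgue measure on the line is denoted by $|\cdot|$.

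### A. Effect of missing samples

Let $\nu$ be the distribution of the signal values. In regime (P), it has no atoms because $x$ is analytic and nonconstant. In regime (C), we have

$$
\mu\{g=s\}=0\ \text{ for every } s\in\mathbb R,\qquad \mu\{Lg=0\}=0. \tag{7}
$$

Indeed, suppose one of these sets has positive measure. By Fubini's theorem, a positive measure of orbits spends positive time in it, and analyticity makes their signals constant. By ergodicity, almost all signals are then constant, which gives $H=0$.

In regime (C), we discard the countably many $h$ for which some $\phi_{Wh}$, $W=1,2,\dots$, is not ergodic. The next lemma adapts the familiar grid argument for longest increasing subsequences.

**Lemma 3.** *In either regime, for every $\theta>0$ there are $G$, $\varepsilon_0$, and $N_0$ such that $\ell_G\le(\theta+\eta)N$ for all records with $N\ge N_0$ and $\varepsilon\le\varepsilon_0$.*

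*Proof.* Take an integer $Q\ge8/\theta$, and split the real line into $Q$ intervals, or *bands*, of $\nu$-measure $1/Q$. Choose $\varepsilon_0$ so that the closed $\varepsilon_0$-neighborhood of each band has measure at most $2/Q$. Call a stretch $[jW,(j+1)W)$ *regular* if each of these neighborhoods contains $x_i$ for at most $3W/Q$ of its indices.

In regime (P), equidistribution of an irrational rotation is uniform in the starting point, so all stretches are regular when $W$ is large. In regime (C), the ergodic theorem for $\phi_h$ gives a $W$ for which a stretch is irregular with probability less than $1/Q$. The ergodic theorem for $\phi_{Wh}$ then shows that, for almost every $z$, the limiting fraction of irregular stretches is less than $1/Q$.

Put $G=QW$, so that each block consists of $Q$ stretches. Along a monotone subsequence in a block, both the stretch and the band change monotonically. The subsequence therefore visits at most $2Q-1$ stretch–band pairs. A pair with a regular stretch contains at most $3W/Q$ samples that are not outliers, which gives at most $6W$ such samples per block. Adding the irregular stretches and the outliers, we obtain for large $N$

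$$
\ell_G\le 6W\Big(\frac NG+1\Big)+\frac NQ+\eta N\le\Big(\frac8Q+\eta\Big)N. \qquad ∎
$$

Apply Lemma 3 with $\theta=p/4$, and call the resulting block length $G_0$. For $\eta\le p/4$, Lemma 1 gives $pN\le pN/2+(2n+1)G_0$. Hence, for small $\Delta$,

$$
n\ge c_0N,\qquad c_0=\frac{p}{8G_0}. \tag{8}
$$

Now fix $\theta=\zeta c_0/12$, take the corresponding $G$ from Lemma 3, and require $\eta\le\theta$. Call a feature *ordinary* if its span is at most $G$ and neither endpoint is an outlier. By Lemmas 1 and 3,

$$
\#\{\text{features that are not ordinary}\}\le2(\theta+\eta)N+\eta N\le5\theta N. \tag{9}
$$

Each ordinary feature lies within $\varepsilon$ of a point $(x_u,x_{u+r})$ with $0<|r|\le G$. Thus, whatever was deleted, most of the PD lies close to finitely many delay plots of the complete signal.

### B. Periodic regime

Let $V$ be the total variation of $x$ over one period. The point $(x_u,x_{u+r})$ lies on the closed curve $t\mapsto(x(t),x(t+rh))$, whose length is at most $2V$. Cut the $2G$ curves with $0<|r|\le G$ into arcs of length at most $\varepsilon$. For $\varepsilon\le1$, this can be done with

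$$
N_{\rm arc}\le 2G(2V+1)/\varepsilon
$$

arcs. Assign each ordinary feature to an arc containing its point $(x_u,x_{u+r})$. Two features assigned to the same arc are within $3\varepsilon$ of each other.

The arcs that receive fewer than $\theta N/N_{\rm arc}$ features account for at most $\theta N$ features in total. Every other ordinary feature satisfies

$$
k_b\ge\frac{\theta N}{N_{\rm arc}}\ge\frac{\theta\,n\varepsilon}{2G(2V+1)}.
$$

By Eqs. (8) and (9), there are at most $6\theta N\le\zeta n$ exceptions. This proves Theorem 1 in regime (P). ∎

### C. Chaotic regime

Points on a closed curve return to within $\varepsilon$ of each other in $O(1/\varepsilon)$ steps. We show that typical points of a chaotic delay plot need a strictly higher power of $1/\varepsilon$.

**Proposition 1.** *Suppose $H>0$. For almost every $h$ and $\mu$-almost every $z$, the following holds for all integers $r\ge1$ and all $\theta'>0$. There are $c>0$ and a set $E$ of indices, of upper density less than $\theta'$, such that the points $P_i=(x_i,x_{i+r})$ satisfy*

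$$
\|P_i-P_{i'}\|\ge c\,|i-i'|^{-1/(1+\alpha)}\qquad\text{for all distinct } i,i'\notin E. \tag{10}
$$

The proof has three ingredients. Positive entropy makes close returns of the state rare. Analyticity makes it unlikely that two distant states agree at the delay $rh$. Averaging over $h$ combines the two facts.

Throughout, $M$ bounds $|L^kg|$ on $K$ for $k\le\max(m,2)$. In particular, $d(\phi_sz,z)\le M|s|$.

#### 1. Close returns are rare

We use a theorem of Downarowicz and Weiss, also proved by Varandas [19]. Let $f$ be a continuous map of a compact metric space with an ergodic measure of entropy $H$, and set

$$
\tau_l(w,a)=\min\{k\ge1:\ \operatorname{dist}(f^{j+k}w,f^jw)<a\ \text{ for } 0\le j<l\}.
$$

Then $\lim_{a\to0}\liminf_{l\to\infty}l^{-1}\ln\tau_l(w,a)=H$ for almost every $w$.

Apply this to the time-one map on $\Psi(K)$. Together with Eq. (7), it gives constants $a,\kappa>0$ and $l_0$, and a Borel set $A\subset K$ with $\mu(A)>1-\theta'/2$, such that

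$$
|Lg(w)|\ge\kappa,\qquad \tau_l(\Psi(w),a)>e^{lH/2}\qquad(w\in A,\ l\ge l_0). \tag{11}
$$

The passage from entropy and expansion rates to recurrence exponents in the next lemma is in the spirit of Ref. [20].

**Lemma 4.** *For $z\in K$ and $t_*,\varepsilon>0$, let*

$$
U=\{t\in[0,t_*]:\ \phi_tz\in A,\ |x(t)-x(0)|\le\varepsilon\}.
$$

*With $C$ independent of $z$, $t_*$, and $\delta\in(0,1]$,*

$$
|U|\le C\varepsilon(1+t_*),\qquad
\big|\{t\in U:\ d(\phi_tz,z)\le\delta\}\big|\le C\varepsilon(1+t_*\delta^\beta). \tag{12}
$$

*Proof.* Cut a unit interval into $\lceil 2M/\kappa\rceil$ equal pieces. On a piece that meets $U$, we have $|\dot x|\ge\kappa/2$ throughout, so $U$ occupies measure at most $4\varepsilon/\kappa$ there. Hence $U$ has measure at most $C\varepsilon$ in each unit interval, which proves the first bound.

For the second bound, it suffices to show that the set in question meets at most $C(1+t_*\delta^\beta)$ intervals $[j,j+1)$. Put $l=\lfloor\Lambda^{-1}\ln(a/4\delta)\rfloor$. If $l<l_0$, then $\delta$ is bounded below and the claim is trivial. Assume $l\ge l_0$.

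Fix an integer $q>2M/a$. Sort the times in the set into $q$ classes, according to which interval $[i/q,(i+1)/q)$ contains their fractional part. Let $t<t'$ belong to one class, with $k=\lfloor t'\rfloor-\lfloor t\rfloor\ge1$. Then $|t'-t-k|<1/q$ and $d(\phi_tz,\phi_{t'}z)\le2\delta$. For $0\le j<l$, Eq. (2) gives

$$
d(\phi_{j+k+t}z,\phi_{j+t}z)\le \frac Mq+2\delta e^{\Lambda l}<a.
$$

Since $\phi_tz\in A$, Eq. (11) implies $k>e^{lH/2}\ge c\,\delta^{-\beta}$. Each class therefore meets at most $1+t_*\delta^\beta/c$ unit intervals. ∎

#### 2. Distinct signals rarely agree

The next bound follows from the classical sublevel set estimate [21], whose short proof we include.

**Lemma 5.** *Fix $s_*>0$. For $z,z'\in K$ with $D=d(z,z')>0$, let $F(s)=g(\phi_sz')-g(\phi_sz)$. With $C$ independent of $z$, $z'$, and $\sigma>0$,*

$$
\big|\{s\in[0,s_*]:\ |F(s)|\le\sigma\}\big|\le C(\sigma/D)^{1/m}. \tag{13}
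$$

*Proof.* By Lemma 2, the vector $(F,F',\dots,F^{(m-1)})$ has norm at least $e^{-\Lambda s_*}D$ on $[0,s_*]$. Its derivative has norm at most $\Lambda e^{\Lambda s_*}D$. Cut $[0,s_*]$ into a fixed number of closed pieces of length at most $e^{-2\Lambda s_*}/(2\Lambda)$. On each piece, some $k<m$ satisfies $|F^{(k)}|\ge c_1D$ throughout, where $c_1=e^{-\Lambda s_*}/2$.

We may assume $\sigma<c_1D$, since otherwise Eq. (13) is trivial. A piece with $k=0$ then contributes nothing. Suppose $k\ge1$ and the set has measure $\lambda>0$ in the piece. It then contains $k+1$ points at mutual distances at least $\lambda/k$. The mean value theorem for divided differences gives

$$
c_1D/k!\le(k+1)\,\sigma\,(k/\lambda)^k.
$$

Hence $\lambda\le C(\sigma/c_1D)^{1/k}\le C(\sigma/c_1D)^{1/m}$. ∎

#### 3. Averaging over the sampling step

Averaging over a parameter to exclude coincidences is the idea behind Marstrand's projection theorem [22]. Here the parameter is $h$.

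*Proof of Proposition 1.* It suffices to treat a fixed $r$, a fixed $\theta'$, and $h$ in a fixed interval $I=[h_1,h_2]\subset(0,\infty)$, since countably many such choices cover all cases.

Put $F_t(s)=x(t+s)-x(s)$. For $0<\varepsilon\le1$, call $(h,z)$ an *early coincidence* if some integer $1\le j\le\varepsilon^{-1-\alpha}$ satisfies

$$
\phi_{jh}z\in A,\qquad |F_{jh}(0)|\le\varepsilon,\qquad |F_{jh}(rh)|\le\varepsilon.
$$

We claim that, uniformly in $z\in K$,

$$
\big|\{h\in I:\ (h,z)\text{ is an early coincidence}\}\big|\le C\varepsilon^\alpha. \tag{14}
$$

Take $U$ as in Lemma 4, with $t_*=h_2\varepsilon^{-1-\alpha}$. Sum over $j$ and substitute $t=jh$. The left side of Eq. (14) is then at most

$$
\int_U w(t)\,dt,\qquad
w(t)=\sum_{j:\ t/j\in I}\frac1j\,\mathbf 1\big\{|F_t(rt/j)|\le\varepsilon\big\}.
$$

The sum has at most $t/h_1$ terms, each at most $h_2/t$. Thus $w(t)\le h_2/h_1$ for all $t$.

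For $t\ge\varepsilon^{-1/2}$ we can do better. The intervals $I_j=(t/(j+1),t/j]$ with $t/j\in I$ are disjoint, lie in $(0,h_2]$, and satisfy

$$
\frac{h_1}{2j}\le|I_j|\le\frac{h_2^2}{t}\le h_2^2\,\varepsilon^{1/2}.
$$

Since $|F_t'|\le2M$, a nonzero term of $w(t)$ forces $|F_t(rh)|\le C\varepsilon^{1/2}$ for all $h\in I_j$. Lemma 5, with $s_*=rh_2$, therefore gives

$$
w(t)\le\frac2{h_1}\big|\{h\in(0,h_2]:|F_t(rh)|\le C\varepsilon^{1/2}\}\big|
\le C\left(\frac{\varepsilon^{1/2}}{d(\phi_tz,z)}\right)^{1/m}. \tag{15}
$$

We now split $U$ into three parts and use Lemma 4 on each.

1. The times $t<\varepsilon^{-1/2}$ have measure at most $C\varepsilon^{1/2}$, and $w$ is bounded.
2. The times with $d(\phi_tz,z)\le\varepsilon^{1/4}$ have measure at most $C(\varepsilon+\varepsilon^{\beta/4-\alpha})$, and $w$ is bounded.
3. The remaining times have measure at most $C\varepsilon^{-\alpha}$, and Eq. (15) gives $w\le C\varepsilon^{1/(4m)}$ there.

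The integral is thus at most $C(\varepsilon^{1/2}+\varepsilon^{\beta/4-\alpha}+\varepsilon^{1/(4m)-\alpha})$. By Eq. (3), each exponent is at least $\alpha$. This proves Eq. (14).

Let $B_k(h)$ be the set of $z$ for which $(h,z)$ is an early coincidence at $\varepsilon=2^{-k}$. By Eq. (14) and Fubini's theorem,

$$
\int_I\sum_{k\ge0}\mu(B_k(h))\,dh\le C\sum_{k\ge0}2^{-k\alpha}<\infty.
$$

For almost every $h$, we can therefore choose $k_0$ such that $B=\bigcup_{k\ge k_0}B_k(h)$ has measure less than $\theta'/2$. Define

$$
E=\{i\ge0:\ \phi_{ih}z\in B\cup(K\setminus A)\}.
$$

By the ergodic theorem for $\phi_h$, the set $E$ has density less than $\theta'$ for almost every $z$.

Let $i<i'$ lie outside $E$, and put $j=i'-i$. Take the largest $\varepsilon=2^{-k}$ with $k\ge k_0$ and $j\le\varepsilon^{-1-\alpha}$. Since $\phi_{ih}z\notin B_k(h)$ and $\phi_{i'h}z\in A$, we have

$$
\|P_i-P_{i'}\|>\varepsilon\ge2^{-k_0-1}j^{-1/(1+\alpha)}. \qquad ∎
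$$

#### 4. From delay plots to the persistence diagram

We return to the constants $\theta$ and $G$ of Sec. IV A. Apply Proposition 1 for $r=1,\dots,G$, with $\theta'=\theta/(2G)$. Let $E$ be the union of the exceptional sets and $c$ the smallest of the constants. For large $N$, the set $E$ contains at most $\theta N$ indices below $N$.

Call a feature *good* if it is ordinary and its earlier endpoint lies outside $E$. Call it *bad* otherwise. Each sample is an endpoint of at most one feature, so Eq. (9) leaves at most $6\theta N$ bad features.

Fix a point of the plane, and consider the good features within $3\varepsilon$ of it that share the same value of $v-u$. Their points $P_{\min(u,v)}$, taken with $r=|v-u|$, are within $8\varepsilon$ of one another. By Eq. (10), their earlier endpoints are at least $(c/8\varepsilon)^{1+\alpha}$ apart. There are $2G$ possible values of $v-u$, so any point has at most

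$$
k_*=2G\big[1+N(8\varepsilon/c)^{1+\alpha}\big]
$$

good features within distance $3\varepsilon$.

A good feature with $k_b>2k_*$ must have more than $k_*$ bad neighbors. Each bad feature has at most $k_*$ good neighbors. Counting good–bad pairs shows that there are no more such good features than there are bad features.

Hence all but $12\theta N\le\zeta n$ features satisfy $k_b\le2k_*$. By Eq. (8), $2k_*\le C(1+n\varepsilon^{1+\alpha})$. This completes the proof of Theorem 1. ∎

### D. Duffing, Rössler, and Lorenz systems

All three vector fields are analytic. We check that one coordinate retains the full entropy of the system. It suffices to show that the signal determines the state on $K$. The map $\Psi$ is then injective, hence a conjugacy, and $H$ equals the entropy of $\mu$. It also follows that every limit cycle gives a nonconstant periodic signal.

**Duffing system.** Consider
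$$
\ddot x+a_1\dot x+a_2x+a_3x^3=\gamma\cos(\omega t+\vartheta),\qquad \gamma\omega\ne0.
$$
The signal determines $\dot x$ and the left side for all $t$. It therefore determines the phase $\vartheta$ modulo $2\pi$, and hence the state.

**Rössler system.** In coordinates $(x,y,z)$, the equations are $\dot x=-y-z$, $\dot y=x+ay$, and $\dot z=b+z(x-c)$, with $a\ne0$. They imply
$$
y+z=-\dot x,\qquad ay+(x-c)z=-\ddot x-x-b.
$$
This linear system determines $y$ and $z$ at any time when $x\ne a+c$, and one such time determines the orbit. If $x\equiv a+c$, then $\dot y=a+c+ay$ and $\dot z=b+az$. Each of these equations has exactly one solution that is bounded for all time.

**Lorenz system.** The equations are $\dot x=\sigma(y-x)$, $\dot y=x(\rho-z)-y$, and $\dot z=xy-bz$, with $\sigma,b>0$. They imply
$$
y=x+\dot x/\sigma,\qquad xz=\rho x-y-\dot y.
$$
The state is determined at any time when $x\ne0$. If $x\equiv0$, then $y\equiv0$, and boundedness forces $z\equiv0$.

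For these systems, Theorem 1 therefore covers every limit cycle and every ergodic measure of positive entropy. For a Sinai–Ruelle–Bowen (SRB) measure, the entropy equals the sum of the positive Lyapunov exponents [23]. Regime (C) then corresponds exactly to a positive MLE. Such a chaotic measure is known to exist for the Lorenz system at $(\sigma,\rho,b)=(10,28,8/3)$ [24].

The theorem imposes no condition on the period of a cycle or on the width of its parameter window. Consider any finite parameter sweep in which each orbit is in regime (P) or (C). With sufficiently long exact records, all parameters receive the correct label, including those in narrow periodic windows.

## V. Conclusion and Discussion

We have proved that the sublevel set PD of a scanty record separates periodic from chaotic motion without labeled data. The overlap and scatter observed in Ref. [6] become a quantitative statement, namely the gap between the exponents $1$ and $1+\alpha$ in Eq. (5). The score in Eq. (4) detects this gap without knowledge of $\alpha$, the period, the sampling step, or the deletion pattern. Table I compares the result with earlier methods.

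**Table I.** Comparison with the closest earlier methods.

| Method | Training | Input | Guarantee |
|---|---|---|---|
| 0–1 test [3] | None | Complete series | Correct limit for regular and sufficiently chaotic dynamics |
| Persistence exponent [10] | None | State-space trajectories | Stability and sign properties |
| Erased-delay embedding [11] | None | Known erasures, generic observable | Embedding, with no state label |
| Sublevel PD with machine learning [6] | For each system | Random deletion, no added noise | Empirical accuracy |
| This work | None | Arbitrary unknown deletions, small noise, outliers | Correct label for all sufficiently long records |

The result has three limits. First, it does not specify the required record length, and we do not claim higher accuracy than Ref. [6] on records of 600 to 900 samples. Some dependence of this length on the signal is unavoidable for any method, because finitely many chaotic samples can always be interpolated exactly by a trigonometric polynomial.

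Second, a null set of sampling steps is excluded. Steps that are exactly commensurate with a forcing period may belong to it.

Third, the theorem concerns the two classes studied in Ref. [6]. It says nothing about nonperiodic signals of zero entropy, or about clinical labels for ECG data. In particular, we expect quasiperiodic motion to receive the score 1, whereas the 0–1 test assigns it 0 when the series is complete.

Natural next steps are a numerical study of the score on short records, and a test that also separates quasiperiodic from chaotic motion under unknown deletions.

## Data Availability

No data were generated or analyzed in this work.
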